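\documentclass[aps,prd,twocolumn]{revtex4}
\usepackage{amsmath}
\def\dd{{\rm d}} \def\ave#1{\langle{#1}\rangle}
\def\ga{\gamma} \def\gb{\bar\gamma} \def\gs{\gamma_*} \def\ka{\kappa}
\def\fv{f_{\rm v}} \def\VV{{\cal V}} \def\EE{{\cal E}} \def\Age{{\cal A}}
\def\Rb{R_{\rm b}} \def\chib{\chi_{\rm b}} \def\hM{h^{-1}\,{\rm Mpc}}
\begin{document}
\title{Cosmological clock rate variance beyond the weak--field limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cosmological equivalence principle has been used to argue that, on slices of uniform Hubble flow, volume--average clocks run 38\% faster than clocks in galaxies. That estimate is replaced here by a sharp inequality in full general relativity. If the strong energy condition holds in the voids, and the walls keep a common time and decelerate no faster than an Einstein--de Sitter universe, then the mean lapse obeys $\gb\le1+\frac12\fv\ave{1-x^{-1}\tanh x}$. Here $\fv$ is the void fraction, $x=H\ell/2c$, and $\ell$ is the length of a random geodesic chord through a void. No symmetry, background metric, curvature bound or small velocity is assumed. Equality holds only for balls of the Milne universe, and is attained by an exact solution. The value $1+\frac12\fv$ of the timescape cosmology is the limit of infinitely long chords. For chords of root mean square length $100\hM$ one has instead $\gb-1<2.2\times10^{-5}$, and the mean relative deceleration of the background is at most $4.3\times10^{-12}$\,ms$^{-2}$. If the voids are portions of open Friedmann models then $\gb\le1+\frac16\fv$, whatever their size and shape. Bounds which do not depend on the choice of slicing are also given.
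\end{abstract}
\maketitle

\section{Introduction}

The equivalence principle tells us how to compare two clocks at the same event. It does not tell us how to compare a clock in a galaxy with one in a distant void, in a universe which has no timelike Killing vector. For that one must choose a slicing of spacetime. Once the choice is made, however, the relative rates of the clocks are fixed by the field equations. In this paper I will determine how large they can be for the slicing in which the locally measured Hubble flow is uniform.

The question was raised by Wiltshire \cite{cep}, who proposed a {\em cosmological equivalence principle} (CEP). According to the CEP, expanding regions of different density decelerate relative to one another, and their clocks drift apart as a result. Treating the voids as open Friedmann--Lema\^{\i}tre--Robertson--Walker (FLRW) regions, and the walls which contain the galaxies as Einstein--de Sitter regions, he estimated that void clocks now run 42\%--46\% faster than wall clocks. The volume average of the relative rate, or {\em mean lapse}, was taken from the tracker solution \cite{clocks,sol},
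\begin{equation}
\gb=1+\tfrac12\fv\simeq1.38,\label{tracker}
\end{equation}
where $\fv$ is the fraction of the volume in voids. This corresponds to a relative deceleration of order $10^{-10}$\,ms$^{-2}$, close to the scale of modified Newtonian dynamics (MOND). The resulting timescape cosmology remains an active alternative to dark energy. A fit to the acoustic scale gives $\gb\simeq1.35$ \cite{DNW}, and supernova data have been reported to favour the model \cite{Seifert}. Its lapse is still described as phenomenological \cite{comment}.

A much smaller effect is expected if the metric is a weak perturbation of an FLRW metric \cite{IW,GW}. But the existence of such a background is the very point in dispute \cite{cep,reply}. R\"as\"anen \cite{Ras} and Buchert, Mourier and Roy \cite{BMR} have given arguments which need no background. These are qualitative and assume small tilt velocities, and Ref.~\cite{BMR} sets the timescape lapse aside as a separate issue. Mourier and Heinesen \cite{MH} proved bounds on the foliation dependence of averages, again for small tilts.

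There are also exact results on slices of uniform expansion, or constant mean curvature. The maximum principle bounds the lapse from above \cite{Rendall}. In the present setting it gives $\ga\le\frac32$, which allows (\ref{tracker}). Estimates which involve the size of the slice use control of its curvature \cite{Reiris}, and explicit constructions use symmetry \cite{YN}. To my knowledge, no existing result decides whether (\ref{tracker}) is possible when the geometry of the voids is left arbitrary.

I will show that it is not. The mean lapse is bounded in terms of a single geometric statistic, the distribution of distances from wall to wall across the voids. The bound is sharp at every void size, and its cases of equality can be classified. Wiltshire's formulae are recovered in the limit of infinitely long chords. For voids of the observed size the effect is at least four orders of magnitude smaller.

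The paper is arranged as follows. The bound is stated and derived in Sec.~\ref{gauge}. In Sec.~\ref{gedanken} a thought experiment is turned into an exact solution which attains it, and a second bound is derived for open FLRW voids of any size. The assumption of uniform expansion is dropped in Sec.~\ref{frames}. Numerical values and the relative deceleration scale are given in Sec.~\ref{decel}, and Sec.~\ref{discuss} discusses the scope of the results. I set $\Lambda=0$, and $c=1$ except in numerical estimates.

\section{Averaging and the uniform Hubble flow gauge\label{gauge}}

\subsection{The lapse equation}

Consider observers who move orthogonally to a family of spacelike slices, so that
\begin{equation}
\dd s^2=-\ga^2\dd\tau^2+g_{ij}\,\dd x^i\dd x^j .
\end{equation}
The lapse, $\ga$, is the rate of their clocks relative to $\tau$. Let $n^\mu$ be their 4--velocity, $\theta$ their expansion, $\sigma^2=\frac12\sigma_{ij}\sigma^{ij}$ their shear scalar, and $R_{nn}=R_{\mu\nu}n^\mu n^\nu$. The Raychaudhuri equation reads \cite{SY}
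\begin{equation}
\partial_\tau\theta=\Delta\ga-\ga\left(\tfrac13\theta^2+2\sigma^2+R_{nn}\right),
\label{ray}
\end{equation}
where $\Delta$ is the Laplacian of $g_{ij}$.

The cosmic rest frame of Ref.~\cite{cep} is the nonlinear form of the uniform Hubble flow gauge \cite{Bardeen,BKL}. It is imposed only outside the regions which contain bound structures, and I will do the same. Let $\VV$ be the void region of one slice. I take it to be compact, with a smooth metric and a piecewise smooth boundary which meets every component. It may be a finite collection of enclosed voids, or a percolating network in a closed universe of any size and topology. Unbounded networks are treated at the end of Sec.~\ref{derive}. The physical assumptions are as follows.

(i) {\em Uniform Hubble flow.} In the voids $\theta=3H(\tau)>0$, on the given slice and its neighbours. I write
\begin{equation}
\dd H/\dd\tau=-(1+q)H^2 .
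\end{equation}

(ii) {\em Wall time.} On $\partial\VV$ we have $\ga\le1$. If the clocks at the edges of the walls all keep the same time, as in Ref.~\cite{cep}, then $\tau$ is that time. Otherwise $\tau$ is set by the fastest of them.

(iii) {\em Attractive matter.} In $\VV$ the energy density $\rho$ is nonnegative, and $R_{nn}\ge\frac32\Omega H^2$ for a constant $\Omega$ with $0\le\Omega<2q$.

The strong energy condition always permits the choice $\Omega=0$. For dust one may take $\Omega$ to be the least value of $8\pi G\rho/3H^2$ in $\VV$. Nothing is assumed about the interior of the walls, which may contain vorticity, shell crossings and black holes.

Our $H$ is the bare Hubble parameter of Ref.~\cite{cep}. Einstein--de Sitter walls have $q=\frac12$. The tracker solution has $H=(2+\fv)/3t$ and $t\,\dd\fv/\dd t=\fv(1-\fv)$, where $\dd t=\gb\,\dd\tau$, and therefore
\begin{equation}
q=\frac12-\frac{3\fv(1-\fv)}{2(2+\fv)}\le\frac12 .
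\end{equation}

Under assumption (i), Eq.~(\ref{ray}) becomes
\begin{equation}
\Delta\ga=(3H^2+2\sigma^2+R_{nn})\ga-3(1+q)H^2 .\label{lapse}
\end{equation}
By (iii) this implies
\begin{equation}
\Delta\ga\ge3\ka^2(\ga-\gs),\label{sub}
\end{equation}
where
\begin{equation}
\ka^2=\left(1+\tfrac12\Omega\right)H^2,\qquad
\gs=\frac{1+q}{1+\frac12\Omega}>1 .
\end{equation}
Inequality (\ref{sub}) remains true if $q$ is replaced by a larger number. We may therefore use $q=\frac12$ for both kinds of wall.

The constant $\gs$ has a simple meaning. The local estimate of Ref.~\cite{cep} is
\begin{equation}
\ga=\frac{3(\cosh\eta+1)}{2(\cosh\eta+2)},\qquad
\cosh\eta=\frac{2-\Omega}{\Omega}.
\end{equation}
Eliminating $\eta$ gives $\ga=3/(2+\Omega)$, which is $\gs$ for $q=\frac12$. Thus {\em the CEP estimate is the lapse equation with the Laplacian omitted}. This is the approximation used for perturbations larger than the Hubble radius \cite{SS}. Our task is to control the omitted term without knowing the metric which defines it.

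\subsection{The clock rate bound}

Choose a point of $\VV$ at random with respect to proper volume, and a unit vector $e$ there at random with respect to solid angle. Follow the geodesic of $g_{ij}$ tangent to $e$, in both directions, until it first meets $\partial\VV$. I call this segment a {\em chord}, and denote its length by $\ell$. If either end never meets the boundary, then $\ell=\infty$. Angle brackets will denote the average over points and directions. For a function of position alone this is the volume average over $\VV$. Define
\begin{equation}
L^2=\ave{\ell^2},\qquad F(x)=1-\frac{\tanh x}{x}.
\end{equation}
The function $F$ increases from $F(0)=0$ to $F(\infty)=1$.

The main result is the following.

{\em Under assumptions (i)--(iii), whatever the geometry of the voids,
\begin{equation}
\ave\ga\le1+(\gs-1)\,\ave{F(\ka\ell/2)} .\label{main}
\end{equation}
Equality holds if and only if $\Omega=0$, $\ga=1$ on $\partial\VV$, and every void is a Milne ball: a geodesic ball of constant curvature $-H^2$ in which $\sigma$, $\rho$ and $R_{nn}$ vanish.}

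Since $F(x)\le x^2/3$ and $(\gs-1)\ka^2=(q-\frac12\Omega)H^2$, it follows that
\begin{equation}
\ave\ga-1\le\tfrac1{24}(2q-\Omega)H^2L^2 .\label{quad}
\end{equation}
In the two--phase timescape model the walls have unit lapse, and the mean lapse is $\gb=1-\fv+\fv\ave\ga$ \cite{clocks,NW}. Taking $q=\frac12$ and $\Omega=0$, we obtain
\begin{equation}
\gb\le1+\tfrac12\fv\,\ave{F(H\ell/2)}\le1+\tfrac1{24}\fv H^2L^2 .
\label{mean}
\end{equation}
The tracker value (\ref{tracker}) is what the first bound becomes if $\ave F$ is replaced by 1.

\subsection{Derivation\label{derive}}

We first turn (\ref{sub}) into a bound on an energy integral, and then estimate that integral one chord at a time. Decomposing a Dirichlet integral along chords is a technique developed for eigenvalue and Hardy inequalities \cite{Croke,CD,Davies}. Related bounds on heat content are given in Ref.~\cite{vdBG}.

We have $\ga<\gs$ on $\partial\VV$. By (\ref{sub}) and the strong maximum principle, $\ga<\gs$ throughout $\VV$. Put
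\begin{equation}
w=\frac{\max(\ga-1,0)}{\gs-1},\qquad v=1-w .
\end{equation}
These functions are Lipschitz, with $0<v\le1$, and $v=1$ on $\partial\VV$. Multiply (\ref{sub}) by $w$ and integrate by parts. There is no boundary term, and we find
\begin{equation}
\ave{|\nabla w|^2}\le3\ka^2\ave{w(1-w)} .\label{energy}
\end{equation}
Equivalently,
\begin{equation}
\EE\equiv\Big\langle v^2+\frac{|\nabla v|^2}{3\ka^2}\Big\rangle\le\ave v .
\label{E}
\end{equation}

Let a prime denote the derivative with respect to arc length, $s$, along a chord. At each point the average of $v'^2=(e\cdot\nabla v)^2$ over directions is $\frac13|\nabla v|^2$. Hence
\begin{equation}
\EE=\ave{v^2+\ka^{-2}v'^2}.\label{E1}
\end{equation}

The geodesic flow of any Riemannian metric preserves the measure $\dd V\dd\omega$ on points and directions. This gives Santal\'o's formula \cite{Santalo,Croke}: for any nonnegative or integrable function $f$ of position and direction,
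\begin{equation}
\int_{\ell<\infty}\!f\,\dd V\dd\omega
=\int_{\partial\VV}\!\dd A\int_{\rm in}\!\dd\omega\,\cos\vartheta
\int_{\rm chord}\!f\,\dd s .\label{santalo}
\end{equation}
On the right one integrates over the inward directions whose chords are finite, and $\vartheta$ is the angle to the normal. Chords which end tangentially or at a corner form a set of measure zero. Consequently, an inequality between integrals along each finite chord implies the same inequality between averages over all finite chords.

On a finite chord measure $s$ from the midpoint, and write
\begin{equation}
v=\frac{\cosh\ka s}{\cosh(\ka\ell/2)}+\xi(s).\label{profile}
\end{equation}
Then $\xi$ vanishes at both ends. On substituting (\ref{profile}), the cross terms cancel after an integration by parts, leaving
\begin{equation}
\int\!\Big(v^2+\frac{v'^2}{\ka^2}\Big)\dd s
=\frac2\ka\tanh\frac{\ka\ell}2
+\int\!\Big(\xi^2+\frac{\xi'^2}{\ka^2}\Big)\dd s .\label{chord}
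\end{equation}
The first term on the right is the integral along the chord of the constant $1-F(\ka\ell/2)$. The second is nonnegative. On infinite chords $1-F=0$, while the integrand of (\ref{E1}) is positive. Therefore $\EE\ge1-\ave F$, and (\ref{E}) gives
\begin{equation}
\ave w\le\ave{F(\ka\ell/2)} .\label{wF}
\end{equation}
Since $\ga\le1+(\gs-1)w$, this proves (\ref{main}).

If the void network is unbounded, take a window function $0\le\zeta\le1$ supported in a compact averaging domain ${\cal D}$, and multiply (\ref{sub}) by $\zeta^2w$. This gives the integral form of (\ref{energy}) for $\zeta w$, with the extra term $\int w^2|\nabla\zeta|^2$ on the right. Cutting the chords off at $\partial{\cal D}$ can only shorten them. The same steps then give
\begin{equation}
\int\zeta w\,\dd V\le\int\Big(\bar F+\frac{w^2|\nabla\zeta|^2}{3\ka^2}\Big)\dd V ,
\end{equation}
where the integrals are over $\VV\cap{\cal D}$, and $\bar F$ is $F(\ka\ell/2)$ averaged over directions. The extra term is supported at the edge of the window. The bound (\ref{main}) thus extends to infinite volume whenever such edge terms are negligible in comparison with the volume.

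\subsection{The case of equality}

Suppose that equality holds in (\ref{main}). Then it holds at each step above. In particular $\ga\ge1$ everywhere, so that $v$ is smooth and $\ga=1$ on $\partial\VV$. Since $v>0$, the infinite chords have measure zero. Moreover $\xi=0$ on almost every chord. Thus $v''=\ka^2v$ for almost every point and direction, and by continuity
\begin{equation}
\nabla_i\nabla_jv=\ka^2v\,g_{ij}.\label{hess}
\end{equation}

We now use the argument of Obata and Tashiro \cite{Obata}. By (\ref{hess}), $v$ is not constant in any void. It therefore has an interior minimum, at a point $p$ with $0<v(p)<1$. Along every geodesic from $p$ we have $v=v(p)\cosh\ka r$. Such a geodesic cannot meet the boundary while $v<1$, and cannot continue in $\VV$ once $v=1$. Hence all these geodesics meet the boundary at the same distance, $r_0$. The ball $r<r_0$ is then both open and closed in the interior of the void, and so is the whole interior.

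In this ball (\ref{hess}) becomes
\begin{equation}
\nabla_i\nabla_jr=\ka\coth\ka r\,(g_{ij}-\nabla_ir\nabla_jr).
\end{equation}
Integrating outwards from $p$ shows that the spheres of constant $r$ are round, with areal radius $\ka^{-1}\sinh\ka r$. The void is a hyperbolic ball, with scalar curvature ${\cal R}=-6\ka^2$.

Since $w>0$ in the interior, equality in (\ref{energy}) requires equality in (\ref{sub}). Hence $\sigma=0$ and $R_{nn}=\frac32\Omega H^2$. The Hamiltonian constraint now reads
\begin{equation}
16\pi G\rho={\cal R}+6H^2-2\sigma^2=-3\Omega H^2 .
\end{equation}
As $\rho\ge0$ and $\Omega\ge0$, both vanish. The void is a Milne ball.

Conversely, in a Milne ball with $\ga=1$ on the boundary, the unique solution of (\ref{lapse}) is
\begin{equation}
\ga=1+q-q\,\frac{\cosh Hr}{\cosh Hr_0}.\label{milne}
\end{equation}
The corresponding $v$ satisfies (\ref{hess}) with $\ka=H$, and every step of Sec.~\ref{derive} is an equality. This completes the proof.

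\section{Thought experiment: An empty void with a decelerating rim\label{gedanken}}

The CEP was motivated by lattices of observers in Minkowski space who slow their expansion by braking on tethers \cite{cep}. Let us take a ball of observers in Minkowski space, and ask two things of them. Those on the rim are to follow the Einstein--de Sitter law in their own proper time, so that their areal radius is $\Rb\propto\tau^{2/3}$. Those inside are to keep the expansion uniform, with $H=2/(3\tau)$.

In inertial coordinates $(T,R)$ take the slices to be the hyperboloids
\begin{equation}
T=T_0(\tau)+H^{-1}\cosh\chi,\qquad R=H^{-1}\sinh\chi ,
\end{equation}
with $0\le\chi\le\chib$, where $\sinh\chib=H\Rb$. Each has expansion $3H$, no shear, and unit normal $(\cosh\chi,\sinh\chi)$. Write $C=\cosh\chib$, and choose $\dd T_0/\dd\tau=-1/(2C)$. Differentiation shows that the rim has 4--velocity $(C,\sinh\chib)$. It therefore moves along the normal and keeps the time $\tau$, as required. Projecting $\partial_\tau$ onto the normal gives the lapse,
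\begin{equation}
\ga=\frac32-\frac{\cosh\chi}{2\cosh\chib},\label{exact}
\end{equation}
in agreement with (\ref{milne}).

The rim has the same intrinsic geometry as a comoving sphere in an Einstein--de Sitter universe. The ball can therefore be joined to such a universe across a thin shell, a matching studied by Dole\v zel, Bi\v c\'ak and Deruelle \cite{DBD}. The angular and temporal principal curvatures of the rim's world tube are $1/\Rb$ and $0$ from outside. From inside they are $C/\Rb$ and $-(C^2-1)/(2C\Rb)$. The junction conditions \cite{Israel} give the surface density and pressure
\begin{equation}
\Sigma=\frac{C-1}{4\pi G\Rb},\qquad P=-\frac{C-1}{4C}\,\Sigma .
\end{equation}
Since $-\frac14\Sigma<P<0$, the shell satisfies the dominant and strong energy conditions.

Any number of disjoint comoving balls can be replaced in this way. The hyperboloids join the flat exterior slices without a kink, since both are orthogonal to the shell. We thus have an exact solution with Einstein--de Sitter walls, Milne voids, and uniform Hubble flow everywhere. It attains the bound (\ref{main}) at every epoch.

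These are the ingredients of the estimate of Ref.~\cite{cep}, and the void clocks do run faster, as that paper argues. However, $H\Rb\propto\tau^{-1/3}$. The central lapse is close to $\frac32$ only at early times, when the void is much larger than the Hubble radius. At late times it decays as $1+\frac14H^2\Rb^2$. The reason can be seen in special relativity. Time dilation depends on velocity, and an expansion rate $H$ across a region of size $\Rb$ produces velocities of only $H\Rb$.

\subsection{Open voids of any size}

One might hope to recover (\ref{tracker}) by making the voids very large. However, the volume average of (\ref{exact}) is
\begin{equation}
\ave\ga=\frac32-\frac{\sinh^3\chib}{3C\,(C\sinh\chib-\chib)},\label{ballmean}
\end{equation}
and this tends to $\frac76$ as $\chib\to\infty$. In a negatively curved ball most of the volume remains near the boundary, however large the ball is. The same limit holds for voids of every shape.

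{\em Assume (i)--(iii) with $q\le\frac12$. If a void is isometric to a region of a spatial section of the simply connected open FLRW model, with curvature $-k^2=-(1-\Omega)H^2$, then in that void
\begin{equation}
\ave\ga\le\tfrac76 .\label{seven}
\end{equation}
The constant cannot be lowered.}

The derivation adapts McKean's estimate for the spectrum of a negatively curved space \cite{McKean}. Write the metric as $\dd z^2+e^{2kz}(\dd x^2+\dd y^2)$. The unit vector field $X=\partial_z$ has divergence $2k$. Let $\mu$ be the positive root of $\mu^2+2k\mu=3\ka^2$. From $|\nabla v-\mu vX|^2\ge0$ we have
\begin{equation}
|\nabla v|^2+\mu^2v^2\ge\mu\,X\cdot\nabla(v^2-1).
\end{equation}
Since $v^2-1$ vanishes on the boundary, the average of the right--hand side is $2k\mu\ave{1-v^2}$. Hence $3\ka^2\EE\ge2k\mu$, and (\ref{E}) gives $\ave w\le\mu^2/3\ka^2$.

Using $q=\frac12$ in (\ref{sub}), we have $(\gs-1)\ka^2=\frac12k^2$. Therefore
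\begin{equation}
\ave\ga-1\le\frac{k^2\mu^2}{6\ka^4}=\frac{3k^2}{2(\mu+2k)^2}.
\end{equation}
Since $\ka\ge k$ we have $\mu\ge k$, and (\ref{seven}) follows. It is sharp by (\ref{ballmean}).

If all the voids are of this kind, then $\gb\le1+\frac16\fv$. For $\fv=0.76$ the mean lapse is less than $1.13$, even if the voids are larger than the observable universe.

\section{Other average frames\label{frames}}

\subsection{Nonuniform expansion and averaged metrics}

It may be objected that the Hubble flow is meant to be uniform only after coarse graining. Furthermore, an averaged metric need not obey the Einstein equations or any energy condition. Both objections can be met, since (\ref{ray}) is an identity for every Lorentzian metric and every spacelike slicing. Define
\begin{equation}
\beta=\max\left(-\partial_\tau\theta-\ga R_{nn},\,0\right),\qquad
\beta_{\rm rms}^2=\frac{\ave{\ell^2\beta^2}}{\ave{\ell^2}} .
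\end{equation}

{\em For any smooth metric and slicing, if $\ga\le1$ on $\partial\VV$ and $L$ is finite, then}
\begin{equation}
\ave\ga-1\le\frac{\beta_{\rm rms}L^2}{6\sqrt3\,\pi}.\label{any}
\end{equation}

To see this, put $u=\max(\ga-1,0)$ and $D^2=\ave{u'^2}=\frac13\ave{|\nabla u|^2}$. The function $u$ vanishes at both ends of each chord. Wirtinger's inequality on each chord, together with (\ref{santalo}), gives $\ave{u^2/\ell^2}\le D^2/\pi^2$. By (\ref{ray}) we have $-\Delta\ga\le\beta$. Multiplying by $u$, integrating, and using the Cauchy--Schwarz inequality, we find
\begin{equation}
3D^2\le\ave{\beta u}\le\beta_{\rm rms}LD/\pi .\label{D1}
\end{equation}
On each chord $\int u\,\dd s=-\int su'\,\dd s$, and the mean value of $s^2$ is $\ell^2/12$. Hence
\begin{equation}
\ave u=-\ave{su'}\le LD/\sqrt{12}.\label{D2}
\end{equation}
Combining (\ref{D1}) and (\ref{D2}) proves (\ref{any}).

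Under (i)--(iii) with $q\le\frac12$ one has $\beta\le\frac92H^2$. By contrast, the tracker value $\ave\ga=\frac32$ requires $\beta_{\rm rms}\ge3\sqrt3\pi/L^2$. For $L=100\hM$ and the parameters of Sec.~\ref{decel}, this is $2.4\times10^4H^2$. Either the expansion rate must fall thousands of times faster than that of the Hubble flow, or the effective source must be repulsive and thousands of times the critical density. Corrections of order $H^2$, from backreaction or from an imperfect choice of gauge, cannot produce the effect.

\subsection{Ages without a slicing}

Accumulated ages can be compared by light signals, with no slicing and no field equations. Let spacetime be globally hyperbolic, and start all clocks from zero on a smooth spacelike Cauchy surface $S$, taken at last scattering. Call a test particle {\em initially at rest} if it follows a geodesic normal to $S$.

{\em Suppose that every particle initially at rest which meets a given wall observer does so with a relative Lorentz factor of at most $\Gamma$. Then no clock which that observer sees at proper time $\tau_1$ shows a reading greater than $\Gamma\tau_1$.}

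Let $\Age(p)$ be the greatest proper time along any causal curve from $S$ to the event $p$. This function is continuous, and it is attained by a geodesic normal to $S$ \cite{ONeill}. A clock's worldline, followed by a light ray to $p$, is a causal curve. So no clock seen at $p$ reads more than $\Age(p)$.

It remains to bound $\Age$ along the observer's worldline, $b(\tau)$. I use the support functions of Ref.~\cite{AGH}. Take $p=b(\tau)$ with $\tau>0$, and let $p'$ lie slightly before $p$ on a maximising geodesic. For $y$ near $p$, $\Age(y)$ is at least $\Age(p')$ plus the length of the local geodesic from $p'$ to $y$, with equality at $y=p$. This lower bound is smooth near $p$. Its derivative along $b$ at $p$ is the relative Lorentz factor, which is at most $\Gamma$.

It follows that, for any $\Gamma'>\Gamma$, the function $\Age(b(\tau))-\Gamma'\tau$ takes larger values just before each $\tau>0$ than at $\tau$ itself. Its maximum on $[0,\tau_1]$ is therefore at $\tau=0$, where it vanishes. Letting $\Gamma'\to\Gamma$ proves the claim.

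In the best--fit tracker solution of Ref.~\cite{cep}, volume--average clocks now read $18.7$\,Gyr and wall clocks $14.7$\,Gyr. Suppose the first reading is shown by a real clock within a radar distance of $100\hM$, at an event spacelike separated from us. Its light will reach us within $1.1$\,Gyr. Then $\Gamma\ge18.7/15.8>1.18$. Some particles which began at rest in the cosmic fluid would have to fall through our galaxy at more than half the speed of light. This is a necessary condition only, since it does not say how much mass such streams carry.

\section{Relative deceleration and the weak--field limit\label{decel}}

\subsection{Estimate of the clock rate variance}

I adopt the parameters of Ref.~\cite{cep}: $\fv=0.76$, a bare Hubble constant $H=48.2$\,km\,s$^{-1}$Mpc$^{-1}$, and $h=0.617$. Then $c/H\simeq6220$\,Mpc. The one further input is the chord length.

The dominant voids have diameters of about $30\hM$ \cite{HV}. For a Euclidean ball $L^2$ is $\frac35$ of the squared diameter, which gives $L=23.2\hM$. Real voids are irregular and connect with one another, so Table~\ref{tab} also gives the bounds at the homogeneity scale of Ref.~\cite{cep}, and at three times that scale. These lengths are illustrative. I have not measured a chord distribution.

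\begin{table}[tb]
\begin{center}
\begin{tabular}{c|c|c|c}
\hline
$L$ ($\hM$) & $\gb-1$ & $\bar\alpha$ (ms$^{-2}$) & $a_{\rm rms}$ (ms$^{-2}$)\\
\hline
23.2 & $1.2\times10^{-6}$ & $1.0\times10^{-12}$ & $7.1\times10^{-13}$\\
100 & $2.2\times10^{-5}$ & $4.3\times10^{-12}$ & $3.1\times10^{-12}$\\
300 & $2.0\times10^{-4}$ & $1.3\times10^{-11}$ & $9.2\times10^{-12}$\\
\hline
Tracker & $0.38$ & $4.8\times10^{-10}$ & \\
\hline
\end{tabular}
\caption{Upper bounds from (\ref{mean}), (\ref{alpha}) and (\ref{arms}), compared with the values for the tracker solution of Ref.~\cite{cep}.\label{tab}}
\end{center}
\end{table}

The failure of (\ref{tracker}) does not depend on a precise value of $L$, nor on the absence of rare long chords. Since $\tanh x\ge x/(1+x)$, we have $F(x)\le x/(1+x)$. This last function is concave, so (\ref{mean}) and Jensen's inequality give
\begin{equation}
\gb-1\le\frac{\fv}{2}\,\frac{H\ave\ell}{2+H\ave\ell}.
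\end{equation}
Thus $\gb\ge\frac43$ requires a mean chord of at least four Hubble radii, whatever the void fraction. Similarly, if a fraction $\phi$ of the chords are longer than one Hubble radius, then $\gb-1\le\frac1{24}+\frac12\phi$. To reach $\gb=\frac43$, more than half of all chords would have to run for over 6\,Gpc without touching a wall. In the timescape model the walls fill about a quarter of space.

We can also bound the volume in which clocks run appreciably fast. Suppose that no chord is longer than $\ell_1$, and put $\delta=(\gs-1)F(\ka\ell_1/2)$. Let $m(\epsilon)$ be the fraction of $\VV$ in which $\ga>1+\epsilon$, and let $I(\epsilon)=\int_\epsilon^\infty m(\epsilon')\,\dd\epsilon'$.

Following Stampacchia's truncation method \cite{Stampacchia}, apply the derivation of Sec.~\ref{derive} to the region $\ga\ge1+\epsilon$, with boundary value $1+\epsilon$ in place of 1. For almost every $\epsilon>0$ this region has a smooth boundary, and its chords are no longer than $\ell_1$. Therefore $I\le\delta\,m=-\delta\,\dd I/\dd\epsilon$. Since $I(0)\le\delta$ by (\ref{wF}), we get $I(\epsilon)\le\delta e^{-\epsilon/\delta}$. For $\epsilon\ge\delta$ we have $\delta\,m(\epsilon)\le I(\epsilon-\delta)$, and so
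\begin{equation}
m(\epsilon)\le e^{1-\epsilon/\delta}.
\end{equation}
For $\ell_1=100\hM$ one finds $\delta<2.9\times10^{-5}$. Clocks which gain even 0.1\% on the walls then occupy less than $10^{-14}$ of the void volume.

\subsection{The deceleration scale}

The relative deceleration of the background is defined in Ref.~\cite{cep}, for $\gb\ge1$, by $\alpha=c\,\dd\sqrt{\gb^2-1}/\dd t$, with $\dd t=\gb\,\dd\tau$. The elapsed time $t$ is at least the wall age, $\tau_0=14.7$\,Gyr. The mean of $\alpha$ over cosmic history therefore satisfies
\begin{equation}
\bar\alpha\le\frac{c\sqrt{\gb^2-1}}{\tau_0},\label{alpha}
\end{equation}
where $\gb$ is the present value, bounded by (\ref{mean}).

The void observers also have a proper acceleration, $a=|\nabla\ln\ga|$, which an accelerometer would register. Let $a_{\rm rms}^2$ be the contribution to $\ave{a^2}$ from the region $\ga>1$. In that region $a\le(\gs-1)|\nabla w|$. By (\ref{energy}) and (\ref{wF}), $\ave{|\nabla w|^2}\le3\ka^2\ave F\le\frac14\ka^4L^2$. Hence
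\begin{equation}
a_{\rm rms}\le\tfrac14(2q-\Omega)H^2L .\label{arms}
\end{equation}

Both bounds are of order $H^2L$, which is smaller than $cH$ by the factor $HL/c$. For $L\le100\hM$ both lie more than an order of magnitude below the MOND scale of $8.1\times10^{-11}$\,ms$^{-2}$ used in Ref.~\cite{cep}. The history $\alpha(t)$ found there, which passes through the MOND scale at low redshift, exceeds (\ref{alpha}) by a factor of more than 100.

The scales $H^2L^2$ and $H^2L$ are those of Newtonian cosmology. Indeed, for dust with $q=\frac12$ and $\ga=1+\Phi$, Eq.~(\ref{lapse}) reduces to the Poisson equation $\Delta\Phi=4\pi G\rho-\frac32H^2$ when $\sigma$ and the undifferentiated terms in $\Phi$ are dropped. No such approximation entered the bounds. They show that nonlinear curvature, however strong, cannot raise the mean void lapse above the Newtonian order of magnitude.

\section{Discussion\label{discuss}}

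I have replaced the CEP estimate of the clock rate variance by an inequality which follows from the Einstein equations, and which is attained for voids of every size. The sign of the effect proposed in Ref.~\cite{cep} is confirmed by the exact solution of Sec.~\ref{gedanken}. Its magnitude, however, is reduced at least by the factor $\ave{F(\ka\ell/2)}$. The lapse of a uniform Hubble flow cannot build up over time, because on each slice it solves an elliptic equation whose boundary values are set by the surrounding walls.

The scope of this conclusion should be kept in view. The bounds concern the excess rate of clocks in voids. They allow clocks within the walls to run arbitrarily slowly, as they do near black holes. They do not bound the kinematic backreaction of the matter flow, which depends on velocity gradients. Nor do they prevent the use of the timescape distance--redshift relation as a fit to data. They do show that, for voids of the observed size, its parameter $\gb$ cannot be the mean relative rate of clocks in a uniform Hubble flow. By (\ref{any}) the same is true in any smooth metric and slicing for which $\partial_\tau\theta$ and $\ga R_{nn}$ are of order $H^2$ in the voids. If that relation is correct, it needs a different physical derivation.

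\end{document}
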